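\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathsf j}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Blow-up at spatial infinity]{Blow-up at spatial infinity for $L^2$-critical nonlinear Schr\"odinger equations of higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth, finite energy solutions of $iu_t=(-\Delta)^{\alpha/2}u-|u|^{2\alpha/d}u$ which blow up in finite time and have no blow-up point. The whole mass concentrates at the scale $(T-t)^{2/\alpha}$ around a center which escapes to infinity like $(T-t)^{-(\alpha-2)/\alpha}$. This happens for the quintic biharmonic equation in the plane, and in every dimension $d\ge2$ when $\alpha$ is a large even multiple of $d$. Hence the description of blow-up conjectured by Merle and Rapha\"el for $\alpha=2$ is false for higher orders. The profile is a traveling wave with zero momentum and nonzero speed.
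\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the focusing $L^2$-critical equation in $\R^d$, $d\ge2$,
\begin{equation}\label{nls}
iu_t=(-\Delta)^{\frac\alpha2}u-|u|^{\frac{2\alpha}d}u,\qquad \alpha>2 .
\end{equation}
It is invariant under $u\to\lambda^{d/2}u(\lambda^\alpha t,\lambda x)$. With $p=2+2\alpha/d$, it conserves the mass, the energy and the momentum, of which we need only the first component:
\[
M(u)=\int|u|^2,\quad E(u)=\frac12\int|(-\Delta)^{\frac\alpha4}u|^2-\frac1p\int|u|^p,\quad P(u)=\im\int\bar u\,\partial_1u .
\]
The case $\alpha=4$, $d=2$ is the critical biharmonic model of nonlinear optics. Its singularities were studied numerically in \cite{FIP,BFM}, where a collapse at a point with the ground state as profile was observed. Radial solutions of negative energy were shown to blow up in finite or infinite time by Boulenger and Lenzmann \cite{BL}, and in finite time in the recent preprint \cite{X1}.

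For general solutions the basic result is mass concentration. It is due to Bourgain \cite{B} and B\'egout and Vargas \cite{BV} for $\alpha=2$, and to Chae, Hong and Lee \cite{CHL} for $\alpha>2$. If an $L^2$ solution blows up at $T<\infty$, then
\begin{equation}\label{conc}
\limsup_{t\nearrow T}\ \sup_{x\in\R^d}\int_{B(x,(T-t)^{1/\alpha})}|u(t,y)|^2dy>0 .
\end{equation}
This does not say where the mass goes. For $\alpha=2$, Merle and Rapha\"el \cite{MR} conjectured that every finite energy blow-up solution has finitely many blow-up points $x_j\in\R^d$, that $u(t)$ converges in $L^2$ to a function $u^*$ outside any neighborhood of them, and that
\begin{equation}\label{MR}
|u(t)|^2\rightharpoonup\sum_j m_j\delta_{x_j}+|u^*|^2,\qquad m_j>0 .
\end{equation}
They proved this, under a spectral assumption, when the mass is slightly above that of the ground state. See \cite{X2} for recent work on the problem.

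We show that this picture is false for higher orders, even for smooth solutions. Below $Q$ is the ground state of $(-\Delta)^{\alpha/2}Q+Q=|Q|^{2\alpha/d}Q$ fixed in Section \ref{pre}.

\begin{thm}\label{main}
Let $(\alpha,d)=(4,2)$, or let $d\ge2$ and let $\alpha$ be a sufficiently large even multiple of $d$. There are a Schwartz function $U\ne0$, a number $v\neq0$, a time $T<\infty$, and a solution $u\in\bigcap_kC^\infty([0,T);H^k(\R^d))$ of \eqref{nls} of the form
\[
u(t,x)=\frac{e^{is(t)}}{\ell(t)^{d/2}}\,\big(U+\rho(t)\big)\Big(\frac{x-X(t)e_1}{\ell(t)}\Big),
\]
where $s(t)$ is real, $\|\rho(t)\|_{H^k}\le C_k(T-t)$ for all $k$, and, as $t\nearrow T$,
\[
\ell(t)=(1+o(1))(T-t)^{\frac2\alpha},\qquad X(t)=\Big(\frac{\alpha v}{\alpha-2}+o(1)\Big)(T-t)^{-\frac{\alpha-2}{\alpha}} .
\]
The mass $M(u)=M(U)$ can be taken arbitrarily close to $2M(Q)$.
\end{thm}

Thus $\|u(t)\|_{\dot H^{\alpha/2}}\sim(T-t)^{-1}$, and the window in \eqref{conc} captures asymptotically all of the mass. But the window leaves every bounded set.

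\begin{cor}\label{cor}
On every bounded subset of $\R^d$, the solution of Theorem \ref{main} and all its derivatives tend to zero faster than any power of $T-t$. Consequently:
\begin{itemize}
\item[(1)] $u$ has no blow-up point, \eqref{MR} fails, and the supremum in \eqref{conc} cannot be restricted to any bounded set;
\item[(2)] extended by zero for $t\ge T$, $u$ is a $C^\infty$ solution of \eqref{nls} on $[0,\infty)\times\R^d$ which is bounded in $L^2$ and loses all of its mass at time $T$.
\end{itemize}
\end{cor}

The mechanism is the following. A bubble of size $\ell$ whose profile has momentum $P$ carries the momentum $P/\ell$. So a single bubble can collapse only if $P=0$. When $\alpha=2$ the momentum is proportional to the velocity of the center of mass, and such a profile is at rest. When $\alpha>2$ the group velocity $\alpha|\xi|^{\alpha-2}\xi$ is not linear in $\xi$, and a profile with zero momentum may still move. If its speed is $v$, the bubble has speed $v\ell^{1-\alpha}$. For $\ell=(T-t)^{2/\alpha}$ this is not integrable. Such profiles do exist.

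\begin{thm}\label{waves}
For $(\alpha,d)$ as in Theorem \ref{main}, there are Schwartz functions $U_n$ and numbers $v_n\ne0$ such that $e^{it}U_n(x-v_nte_1)$ solves \eqref{nls}, $U_n$ has zero momentum and zero energy, $v_n\to0$, and $M(U_n)\to2M(Q)$.
\end{thm}

The wave $U_n$ consists of two distant ground states with relative phase close to $\pi/2$, placed near a zero of their oscillating interaction.

Blow-up at infinity is known for the critical generalized KdV equation \cite{MMR}, whose dispersion has a preferred direction and whose ground state itself travels. We know of no earlier finite energy example for an equation of the form \eqref{nls}. Several of our tools have precedents. Bound states of pulses with oscillating tails appear in \cite{BA,PA}, and the relative phase $\pi/2$ appears for the Ginzburg--Landau equation in \cite{AAS}. Solving backward from the blow-up time goes back to Merle \cite{M} and Bourgain and Wang \cite{BW}. Expanded profiles replace the pseudo-conformal symmetry in \cite{RS,KLR}. The treatment of unstable modes is close in spirit to \cite{CMM}, and the index count to \cite{KKS}.

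The proof works whenever $\alpha$ and $2\alpha/d$ are even integers, $2\alpha/d\ge4$, and the conclusions of Lemma \ref{nd} hold. We verify that lemma only in the cases of Theorem \ref{main}. For $(\alpha,d)=(4,2)$ the verification uses seventeen values of an explicit series. Other orders $\alpha$ remain open.

In Section \ref{pre} we construct the traveling waves and study their linearization. In Section \ref{pf} we build the blow-up solution. Lemma \ref{nd} is proved in the Appendix.

\section{Preliminary}\label{pre}

Throughout, $\alpha$ and $\sigma=2\alpha/d\ge4$ are even integers. Then $F(w)=|w|^\sigma w$ is a polynomial in $w,\bar w$, and $H=H^{\alpha/2}(\R^d)$ is an algebra contained in $L^\infty$. We write
\[
\omega=(-\Delta)^{\frac\alpha2},\quad D=-i\partial_1,\quad \Lambda=\tfrac d2+y\cdot\nabla,\quad \ip fg=\re\int f\bar g,\quad \T w(y)=\overline{w(-y)} .
\]
Operators are real-linear. Except in Lemma \ref{nd} and its proof, all functions are invariant under the orthogonal maps which fix $e_1$. The involution $\T$ commutes with $\omega,D,\Lambda,F$ and anticommutes with $i$ and $\partial_1$. Traveling waves are the critical points of
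\[
S_v=E+\tfrac12M-\tfrac v2P,\qquad S_v'(w)=(\omega+1-vD)w-F(w).
\]
By scaling,
\begin{equation}\label{scal}
\ip{E'(w)}{\Lambda w}=\alpha E(w),\qquad \ip w{\Lambda w}=0,\qquad \ip{Dw}{\Lambda w}=\tfrac12P(w).
\end{equation}
In particular a traveling wave with $P=0$ has $E=0$.

We use freely the standard weighted estimates for elliptic equations whose coefficients tend to constants at infinity and whose limiting symbol is invertible on $\R^d$. They show that $L^2$ solutions with Schwartz data are Schwartz. They also show that solutions inherit exponential decay at any rate less than the width of the tube in which the symbol stays invertible.

\subsection{The ground state}
Let $Q$ minimize $\ip{(\omega+1)f}f/\|f\|_p^2$, normalized so that $S_0'(Q)=0$. A minimizer exists by concentration compactness. Since $p$ is even, replacing $\widehat f$ by the symmetric decreasing rearrangement of $|\widehat f|$ does not increase this quotient (Lenzmann and Sok \cite{LS}). So we take $\widehat Q$ nonnegative, radial and nonincreasing, and then $Q$ is real and radial. The Hessian $L^Q=S_0''(Q)$ acts on real and imaginary parts by
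\[
L_+=\omega+1-(\sigma+1)Q^\sigma,\qquad L_-=\omega+1-Q^\sigma .
\]
By minimality $L_+$ has exactly one negative eigenvalue. Since $L_+=L_--\sigma Q^\sigma$ and $L_-Q=0$, it follows that $L_-\ge0$ with kernel $\R Q$. Set
\[
\xi_*=e^{i\pi/\alpha},\qquad \kappa=\im\xi_*,\qquad c_*=\int F(Q)e^{-i\xi_*y_1}dy .
\]

\begin{lem}\label{nd}
For $(\alpha,d)$ as in Theorem \ref{main}, $\ker L_+=\spn\{\partial_1Q,\dots,\partial_dQ\}$ and $c_*\ne0$.
\end{lem}

Let $G$ be the kernel of $(\omega+1)^{-1}$. By partial fractions in $|\xi|^2$, it is a combination of Helmholtz kernels whose wave numbers are the roots of $\xi^\alpha=-1$ in the upper half plane. The roots closest to the real axis are $\xi_*$ and $-\bar\xi_*$. Hence, for some $c\neq0$,
\begin{equation}\label{green}
G(y)=|y|^{-\frac{d-1}2}\big\{\re(ce^{i\xi_*|y|})+O(|y|^{-1}e^{-\kappa|y|})\big\},\qquad |y|\to\infty .
\end{equation}
The derivatives of $Q$ decay at every exponential rate less than $\kappa$. So those of $F(Q)$ are $O(e^{-3\kappa|y|})$, and $Q=G*F(Q)$ gives
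\begin{equation}\label{decay}
|\partial^\beta Q(y)|\lesssim(1+|y|)^{-\frac{d-1}2}e^{-\kappa|y|}.
\end{equation}
The interaction of two ground states at distance $R$ is described by
\[
K(R)=(F(Q)*Q)(Re_1),\qquad J(R)=(Q*Q)(Re_1),\qquad \delta(R)=R^{-\frac{d-1}2}e^{-\kappa R}.
\]

\begin{lem}\label{overlap}
We have $K^{(j)}=O(\delta)$ and $J^{(j)}=O(R\delta)$ for each $j$. There are $R_n\to\infty$ at which
\[
K=0,\qquad |K'|\sim\delta,\qquad J'=\tfrac{2\kappa}\alpha R_nK'+O(\delta).
\]
\end{lem}

\begin{proof}
Let $h=F(Q)*F(Q)$, so that $K=G*h$ and $J=G*G*h$. Put the derivatives on $h$ and use $|Re_1-y|=R-y_1+O(|y|^2/R)$ in \eqref{green}. This gives
\[
K^{(j)}(R)=R^{-\frac{d-1}2}\re\big(cc_*^2(i\xi_*)^je^{i\xi_*R}\big)+O(\delta/R).
\]
Since $c_*\ne0$ and $\re\xi_*\ne0$, $K$ has zeros $R_n\to\infty$ with $|K'|\sim\delta$. The same formula gives $K''+2\kappa K'+K=O(\delta/R)$. On the Fourier side one checks that $\alpha\,G*G=(\alpha-d)G-y\cdot\nabla G$. Convolving with $h$ yields $J^{(j)}=-\frac R\alpha K^{(j+1)}+O(\delta)$, and the lemma follows.
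\end{proof}

\subsection{Traveling waves with zero momentum}
Fix a large $n$ and put $\delta=\delta(R_n)$. We write $O(\delta^{j-})$ for $O(R_n^C\delta^j)$. For parameters in the box
\begin{equation}\label{box}
|R-R_n|\le\delta^{1/2},\qquad |\theta-\tfrac\pi2|\le\delta^{1/2},\qquad |v|\le R_n^2\delta ,
\end{equation}
let
\[
Q_\pm=e^{\pm i\theta/2}Q(y\mp\tfrac R2e_1),\qquad U^0=Q_++Q_-,\qquad \N=\spn_\R\{iQ_\pm,\partial_1Q_\pm\}.
\]
Then $\T Q_\pm=Q_\mp$. In our symmetry class $L^Q$ has one negative eigenvalue and the kernel $\spn\{iQ,\partial_1Q\}$. Localizing near the two centers, we see that the compression of $S_v''(U^0)$ to $\N^\perp$ has exactly two negative eigenvalues, and that its inverse is bounded from $H^{-\alpha/2}$ to $H$ uniformly in $n$. This persists under small perturbations of the operator. We also need the positive constants
\[
\mu=\ip{L_-^{-1}\partial_1Q}{\partial_1Q},\qquad \mu_1=\alpha^{-2}\ip{L_-^{-1}\Lambda Q}{\Lambda Q}.
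\]

\begin{prop}\label{exist}
For large $n$ there are $R,\theta,v$ and a Schwartz function $U=U^0+\phi$ such that $S_v'(U)=0$, $\T U=U$, $P(U)=0$, and
\[
|R-R_n|+|\theta-\tfrac\pi2|+\|\phi\|_H=O(\delta^{1-}),\qquad |v|\sim R_n\delta .
\]
\end{prop}

\begin{proof}
We have $S_v'(U^0)=-\mathcal I-vDU^0$, where $\mathcal I=F(U^0)-F(Q_+)-F(Q_-)$ is $O(\delta)$ in $L^2$ by \eqref{decay}. By the contraction principle, for all parameters in \eqref{box} there is a unique small $\phi\in\N^\perp$ such that $U=U^0+\phi$ satisfies $S_v'(U)\in\N$. It is continuous in the parameters, $\T\phi=\phi$, and
\[
\phi=v(Y_++Y_-)+O_H(\delta).
\]
Here $Y_\pm$ is obtained from $(L^Q)^{-1}DQ=-iL_-^{-1}\partial_1Q$ as $Q_\pm$ is from $Q$.

Let $e$ be $iQ_+$ or $\partial_1Q_+$. Then $\ip{DQ_+}e=0$, while $\ip{DQ_-}e$ and $\|S_v''(U^0)e\|_2$ are $O(\delta^{1-})$. Also
\[
\mathcal I=F'(Q_+)Q_-+O\big(|Q_+|^{\sigma-1}|Q_-|^2+|Q_+||Q_-|^\sigma\big).
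\]
Therefore $\ip{S_v'(U)}e=-\ip{F'(Q_+)e}{Q_-}+O(\delta^{2-})$. Since $F'(Q_+)e$ is $iF(Q_+)$ or $\partial_1F(Q_+)$, we get
\begin{align*}
\ip{S_v'(U)}{iQ_+}&=K(R)\sin\theta+O(\delta^{2-}),\\
\ip{S_v'(U)}{\partial_1Q_+}&=K'(R)\cos\theta+O(\delta^{2-}).
\end{align*}
Moreover
\[
P(U)=2\ip{DQ_+}{Q_-}+2\ip{DU^0}\phi+O(\delta^{2-})=-2J'(R)\sin\theta+4\mu v+O(\delta).
\]
By Lemma \ref{overlap}, these three functions have opposite signs on the pairs of faces of \eqref{box} given by $R$, $\theta$ and $v$ respectively. By the Poincar\'e--Miranda theorem they have a common zero. At this zero $S_v'(U)$ is orthogonal to all of $\N$, by the symmetry $\T$, and so it vanishes. The first two equations give the bounds on $R$ and $\theta$. The third gives $v=\frac{\kappa}{\alpha\mu}R_nK'(R_n)+O(\delta)$.
\end{proof}

\begin{prop}\label{spec}
For large $n$, the operator $L=S_v''(U)$ has the following properties.
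\begin{itemize}
\item[(1)] $\ker L=\spn\{iU,\partial_1U\}$, and $L$ has exactly three negative eigenvalues, counted with multiplicity.
\item[(2)] There is a two dimensional real space $E^+$ of Schwartz functions, invariant under $-iL$, on which the eigenvalues of $-iL$ have positive real part.
\end{itemize}
\end{prop}

\begin{proof}
We complexify our real spaces, extend $\ip\cdot\cdot$ bilinearly, and denote by $\jj$ the original multiplication by $i$. The eigenvalue equation for $-iL$ becomes $(L-\nu\jj)\psi=0$. Let $|\nu|\le\nu_0$, where $\nu_0$ is small and independent of $n$. For $e\in\N$ there is a unique $h\in\N^\perp$ with $(L-\nu\jj)(e+h)\in\N$. Define the Schur complement
\[
\M(\nu)[e,e']=\ip{(L-\nu\jj)(e+h)}{e'},\qquad e,e'\in\N .
\]
It is analytic in $\nu$ and real for real $\nu$, and $\M(\nu)^T=\M(-\nu)$. A number $\nu$ is an eigenvalue if and only if $\det\M(\nu)=0$. We use the basis
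\[
f_1=i(Q_++Q_-),\quad f_2=i(Q_+-Q_-),\quad f_3=\partial_1(Q_++Q_-),\quad f_4=\partial_1(Q_+-Q_-).
\]

\emph{The matrix $\M(0)$.} The functions $iU,\partial_1U$ lie in $\ker L$ and are odd under $\T$. Their projections to $\N$ therefore span the odd part of $\N$, which is $\spn\{f_1,f_3\}$. So the first and third rows and columns of $\M(0)$ vanish.

Since $\|Lf_j\|_2=O(\delta^{1-})$, we have $\M(0)_{jk}=\ip{Lf_j}{f_k}+O(\delta^{2-})$. Note that $f_2=2\partial_\theta U^0$ and $f_4=-2\partial_RU^0$. As $S_v'(U)=0$, the remaining entries are given by the Hessian of $(R,\theta)\mapsto S_v(U^0+\phi)$ with $\phi$ and $v$ frozen. Expanding this polynomial expression gives
\[
S_v(U^0+\phi)=2S_0(Q)-K(R)\cos\theta+O(\delta^{2-}).
\]
The error bound also holds for derivatives in $(R,\theta)$, since they fall only on $Q_\pm$. At our parameters $K=O(\delta^{2-})$ and $\cos\theta=O(\delta^{1-})$. Thus
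\[
\M(0)_{22},\ \M(0)_{44}=O(\delta^{2-}),\qquad m:=\M(0)_{24}=-4K'(R_n)+O(\delta^{2-}),\qquad |m|\sim\delta .
\]
So $\M(0)$ has one positive and one negative eigenvalue and a two dimensional kernel. Adding the two negative directions in $\N^\perp$, we obtain (1).

\emph{Dependence on $\nu$.} Consider first the Schur complement for $L^Q$ in the basis $iQ,\partial_1Q$. It is diagonal, by parity in $y_1$. Its entries are $\nu^2\ip{(L^Q-\nu\jj)^{-1}\jj e}{\jj e}$, where the inverse is that of the compression to $(\ker L^Q)^\perp$. Expand it in a Neumann series and use $L_+\Lambda Q=-\alpha Q$ and $\ip Q{\Lambda Q}=0$. The entries are
\[
-\mu_1\nu^4+O(\nu^6)\qquad\text{and}\qquad \mu\nu^2+O(\nu^4).
\]
If $\nu_0$ is small, the corresponding functions $h$ are $O(e^{-0.95\kappa|y|})$. Their translates then solve the problem for $L$ up to $O(\delta^{0.9})$. Hence $\M(\nu)$ is within $O(\delta^{0.9})$ of the direct sum of two copies of this matrix, uniformly for $|\nu|\le\nu_0$. By Cauchy's estimates, for $|\nu|\le\nu_0/2$,
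\[
\M(\nu)=2(1+O(\nu^2))\operatorname{diag}(-\mu_1\nu^4,-\mu_1\nu^4,\mu\nu^2,\mu\nu^2)+\M(0)+\nu\M'+O(\delta^{0.9}\nu^2).
\]
Here the factor $1+O(\nu^2)$ is diagonal, and $\M'=O(\delta^{0.9})$ is real and antisymmetric.

Let $a=\M'_{12}$ and $\varrho=(a^2+m^2)^{1/6}$, so that $\delta^{1/3}\lesssim\varrho\lesssim\delta^{0.3}$. Put $\nu=\varrho z$ and divide the $(j,k)$ entry by $\varrho^{w_j+w_k}$, where $w=(2,2,1,1)$. With $\hat a=a/\varrho^3$ and $\hat m=m/\varrho^3$, the result is
\[
\begin{pmatrix}-2\mu_1z^4&\hat az&0&0\\-\hat az&-2\mu_1z^4&0&\hat m\\0&0&2\mu z^2&0\\0&\hat m&0&2\mu z^2\end{pmatrix}+o(1)
\]
as $n\to\infty$, locally uniformly in $z$. The determinant of the displayed matrix is
\[
4\mu z^6\big(4\mu\mu_1^2z^6+\mu_1\hat m^2+\mu\hat a^2\big).
\]
Since $\hat a^2+\hat m^2=1$, it has a simple zero with $\arg z=\pi/6$ and $|z|\sim1$. By Rouch\'e's theorem, $-iL$ has a nonreal eigenvalue with positive real part. The real and imaginary parts of an eigenvector span $E^+$.
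\end{proof}

\section{Proof of Theorems}\label{pf}

\noindent\emph{Proof of Theorem \ref{waves}.} This is Proposition \ref{exist} together with \eqref{scal}. The transverse components of the momentum vanish by symmetry. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{main}.} We fix one large $n$, and with it $U$, $v$, $L$ and $E^+$. Constants may depend on this choice. There are four steps:
\begin{itemize}
\item[$\cdot$] coercivity of $L$,
\item[$\cdot$] an approximate solution of infinite order,
\item[$\cdot$] a linear estimate with polynomial loss,
\item[$\cdot$] the exact solution.
\end{itemize}

\subsection{Coercivity}
By scaling and \eqref{scal},
\begin{equation}\label{LL}
L\Lambda U=-\alpha U+(\alpha-1)vDU,\qquad \ip{DU}{\Lambda U}=0,\qquad \ip{L\Lambda U}{\Lambda U}=0 .
\end{equation}
Both $i\Lambda U$ and $DU$ are orthogonal to $\ker L$. Let $U_1,Y\perp\ker L$ solve
\[
LU_1=i\Lambda U,\qquad LY=DU .
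\]
Then $\T U_1=-U_1$. The functions $iU,\partial_1U,\Lambda U,U_1,Y$ all belong to the generalized kernel of $-iL$.

Put $E^-=\T E^+$. On $E^-$ the eigenvalues of $-iL$ have negative real part. The operator $-iL$ is skew for the form $\ip{L\cdot}\cdot$. Hence this form vanishes on $E^+$ and on $E^-$, and both spaces are $L$-orthogonal to the generalized kernel. So the form vanishes identically on the five dimensional space
\[
Z=\spn\{iU,\partial_1U,\Lambda U\}\oplus E^+ .
\]
By Proposition \ref{spec}(1), five is the largest dimension of a space on which $L\le0$. Therefore
\begin{equation}\label{max}
\text{if $f$ is $L$-orthogonal to $Z$ and $\ip{Lf}f\le0$, then $f\in Z$.}
\end{equation}
By \eqref{LL}, the functions $U_1$ and $Y$ are $L$-orthogonal to $Z$. They are not in $Z$, since $-iLU_1=\Lambda U$ and $-iLY=-\partial_1U$ do not belong to $-iLZ=\R(\alpha iU-(\alpha-1)v\partial_1U)\oplus E^+$. Hence
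\begin{equation}\label{pos}
I:=\ip{LU_1}{U_1}>0,\qquad \ip{LY}Y>0 .
\end{equation}
Also by \eqref{max}, the form pairs $E^+$ and $E^-$ nondegenerately. Define $\Pi^\pm f\in E^\pm$ by requiring $f-\Pi^\pm f$ to be $L$-orthogonal to $E^\mp$. These projections commute with $-iL$ and annihilate the generalized kernel.

Suppose $f\neq0$ is orthogonal to $iU,\partial_1U,\Lambda U,L\Lambda U$, and $\Pi^\pm f=0$. Then $\ip{Lf}f>0$ by \eqref{max}. Since $L$ is a compact perturbation of a coercive form on $H$, we conclude that for $f\perp iU,\partial_1U,\Lambda U$,
\begin{equation}\label{coer}
\|f\|_H^2\le C\ip{Lf}f+C\big(|\Pi^+f|^2+|\Pi^-f|^2+\ip f{L\Lambda U}^2\big).
\end{equation}

\subsection{The approximate solution}
Write
\begin{equation}\label{change}
u(t,x)=\frac{e^{is}}{\ell^{d/2}}\,w\Big(s,\frac{x-Xe_1}\ell\Big),\qquad \frac{dt}{ds}=\ell^\alpha,\quad \frac{\ell_s}\ell=-b,\quad \frac{X_s}\ell=\tilde v .
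\end{equation}
Then \eqref{nls} becomes
\begin{equation}\label{weq}
w_s=-iS_{\tilde v}'(w)-b\Lambda w .
\end{equation}

\begin{lem}\label{formal}
There are smooth functions $U_b$, $\tilde v(b)$, $\beta(b)$ of $b$ near $0$, with $U_b$ taking values in the Schwartz space, such that
\[
U_b=U+bU_1+O(b^2),\qquad \tilde v=v+O(b^2),\qquad \beta=\tfrac\alpha2b^2+O(b^4),
\]
and the following three functions vanish to infinite order at $b=0$:
\[
\mathcal E(b):=S_{\tilde v}'(U_b)-ib\Lambda U_b+i\beta\,\partial_bU_b,\qquad M(U_b)-M(U),\qquad P(U_b).
\]
\end{lem}

\begin{proof}
By Borel's lemma it suffices to find formal series
\[
U_b=\sum_{k\ge0}b^kU_k,\qquad \tilde v=v+\sum_{k\ge2\text{ even}}v_kb^k,\qquad \beta=\sum_{k\ge2\text{ even}}\beta_kb^k .
\]
We require $U_0=U$ and $\T U_k=(-1)^kU_k$. Then $\T\mathcal E(b)=\mathcal E(-b)$, and $M(U_b)$, $P(U_b)$ are even in $b$. The coefficient of $b^k$ in $\mathcal E$ is
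\[
LU_k-v_kDU+i\beta_kU_1+R_k,
\]
where $R_k$ is a Schwartz function determined by the terms of lower order, and $\T R_k=(-1)^kR_k$. Suppose that the three functions vanish in all orders below $k$, and truncate the series there.

Let $k$ be odd, so that $v_k=\beta_k=0$. By evenness, $M(U_b)-M(U)$ and $P(U_b)$ are $O(b^{k+1})$. By phase and translation invariance and \eqref{scal},
\[
2\ip{\mathcal E}{iU_b}=\beta\,\partial_bM(U_b),\qquad 2\ip{\mathcal E}{\partial_1U_b}=\beta\,\partial_bP(U_b)-bP(U_b).
\]
Both right hand sides are $O(b^{k+2})$. Hence $R_k\perp\ker L$, and we can solve for $U_k$. For $k=1$ this gives the function $U_1$ defined above.

Let $k$ be even. The kernel of $L$ is odd under $\T$, so we can solve for $U_k$ whatever $v_k,\beta_k$ are. These two numbers change $U_k$ by $f=v_kY-\beta_kL^{-1}(iU_1)$. They change the coefficients of $b^k$ in $M$ and $P$ by $2\ip fU$ and $2\ip f{DU}$. If both changes are zero, then \eqref{LL} gives $0=\ip{Lf}{\Lambda U}=\beta_kI$, and next $v_k\ip{LY}Y=0$. By \eqref{pos}, $\beta_k=v_k=0$. So this linear map of $\R^2$ is invertible, and we can make both coefficients vanish.

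It remains to find $\beta_2$. Pairing $\mathcal E$ with $iE'(U_b)$ gives $\beta\,\partial_bE(U_b)=\alpha bE(U_b)$ as formal series. On the other hand, $E(U_b)=S_v(U_b)-S_v(U)=\frac12Ib^2+O(b^3)$. Hence $\beta_2=\alpha/2$.
\end{proof}

Let $b(s)>0$ solve $b_s=-\beta(b)$ for large $s$. Then $b=\frac2{\alpha s}+O(s^{-2})$. Define $\ell,X,t$ by \eqref{change} with $\tilde v=\tilde v(b(s))$. Normalizing $\ell$, we have
\begin{equation}\label{param}
\ell=s^{-\frac2\alpha}\big(1+O(\tfrac1s)\big),\qquad T-t=\tfrac1s\big(1+O(\tfrac1s)\big),\qquad X=\frac{\alpha v}{\alpha-2}\,s^{1-\frac2\alpha}+O(1).
\end{equation}
The function $W(s)=U_{b(s)}$ solves \eqref{weq} up to an error which is $O(s^{-\infty})$ in the Schwartz space.

\subsection{The linear estimate}
The linearization of \eqref{weq} at $W$ is
\[
\D\eps=\eps_s+iL\eps-\mathcal R\eps,\qquad \mathcal R=(\tilde v-v)\partial_1-b\Lambda+i\big(F'(W)-F'(U)\big).
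\]
In the original variables this is a linear Schr\"odinger equation with smooth potentials, so its Cauchy problem is well posed in $H$. The computations below are justified by approximation with Schwartz solutions.

Let $\zeta_1=iW$, $\zeta_2=\partial_1W$, $\zeta_3=\Lambda W$ and $\zeta_4=\partial_bU_b$. Apply $i$, $\partial_1$, $\Lambda$, $\partial_b$ to the equation of $W$. Up to $O(s^{-\infty})$ we get
\begin{equation}\label{zeta}
\begin{aligned}
\D\zeta_1&=0,&\quad \D\zeta_3&=-\alpha\zeta_1+(\alpha-1)\tilde v\zeta_2-\alpha b\zeta_3+\alpha\beta\zeta_4,\\
\D\zeta_2&=-b\zeta_2,& \D\zeta_4&=\tilde v'\zeta_2-\zeta_3+\beta'\zeta_4 ,
\end{aligned}
\end{equation}
where primes are derivatives in $b$. For large $s$ every $\eps$ can be written uniquely as
\begin{equation}\label{dec}
\eps=\eta+\sum_{j=1}^4a_j\zeta_j,\qquad \eta\perp iU,\ \partial_1U,\ \Lambda U,\ i\Lambda U .
\end{equation}
Indeed, the $\zeta_j$ are within $O(1/s)$ of $iU,\partial_1U,\Lambda U,U_1$. The first three of these are independent and orthogonal to $i\Lambda U$, and $\ip{U_1}{i\Lambda U}=I>0$.

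\begin{lem}\label{lin}
For each sufficiently large $N$ there is $s_N$ with the following property. Let $s_N\le s_0<S$, and suppose that $\D\eps=f$ on $[s_0,S]$ and $\eps(S)\in E^-$. Then
\[
\sup_{[s_0,S]}s^{N-3}\|\eps\|_H\le C\Phi,\qquad \Phi:=\sup_{[s_0,S]}s^{N+2}\|f\|_H+s_0^{N+1}|\Pi^-\eta(s_0)| ,
\]
where $C$ is independent of $N,s_0,S$.
\end{lem}

\begin{proof}
The implicit constants in this proof do not depend on $N$. Put
\begin{gather*}
\mathfrak a=|a_4|+\frac{|a_3|}s+\frac{|a_1|+|a_2|}{s^2},\qquad A=\sup s^{N-1}\mathfrak a,\\
B=\sup s^N\|\eta\|_H,\qquad \Theta=B+\Phi+A/s_0 .
\end{gather*}
By \eqref{zeta},
\begin{equation}\label{etaeq}
\eta_s=-iL\eta+\mathcal R\eta-\sum r_j\zeta_j+\tilde f,\qquad \|\tilde f\|_H\lesssim s^{-N-2}\Theta,
\end{equation}
where
\begin{align*}
r_1&=\dot a_1-\alpha a_3,& r_2&=\dot a_2-ba_2+(\alpha-1)\tilde va_3+\tilde v'a_4,\\
r_3&=\dot a_3-\alpha ba_3-a_4,& r_4&=\dot a_4+\alpha\beta a_3+\beta'a_4 .
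\end{align*}
Differentiating the orthogonality conditions in \eqref{dec} gives $|r_j|\lesssim s^{-N}\Theta$. Consequently
\begin{equation}\label{aeq}
|\mathfrak a_s|\lesssim\mathfrak a/s+s^{-N}\Theta .
\end{equation}

\emph{The hyperbolic modes.} Let $z^\pm=\Pi^\pm\eta$. Since $\Pi^\pm\zeta_j=O(1/s)$, \eqref{etaeq} gives
\[
z^\pm_s=-iLz^\pm+O(s^{-N-1}\Theta).
\]
Integrate the equation for $z^-$ forward from $s_0$. If $s_N$ is a large multiple of $N$, we get $|z^-|\lesssim s^{-N-1}\Theta$. Because $\eps(S)\in E^-$, we have $z^-(S)=\eps(S)+O(|\eps(S)|/S)$. Hence
\begin{equation}\label{end}
\|\eps(S)\|_H+\|\eta(S)\|_H+\mathfrak a(S)\lesssim S^{-N-1}\Theta .
\end{equation}
Integrating backward from $S$ now gives $|z^+|\lesssim s^{-N-1}\Theta$.

\emph{Mass and momentum.} The linearized equation is Hamiltonian, so
\[
\tfrac d{ds}\ip{i\eps}\zeta=\ip{i\D\eps}\zeta+\ip{i\eps}{\D\zeta}.
\]
Taking $\zeta=\zeta_1$ and $\zeta=\zeta_2$, we find
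\[
\tfrac d{ds}\ip\eps W=O(s^{-N-2}\Theta),\qquad \tfrac d{ds}\ip\eps{DW}=-b\ip\eps{DW}+O(s^{-N-2}\Theta).
\]
By \eqref{end}, both $\ip\eps W$ and $\ip\eps{DW}$ are $O(s^{-N-1}\Theta)$. By Lemma \ref{formal} and \eqref{scal}, the products $\ip{\zeta_j}W$ and $\ip{\zeta_j}{DW}$ are $O(s^{-\infty})$. Since $W=U+O(1/s)$, \eqref{LL} yields
\begin{equation}\label{q}
|\ip\eta{L\Lambda U}|\lesssim s^{-N-1}\Theta .
\end{equation}

\emph{The energy.} From \eqref{etaeq},
\[
\tfrac12\tfrac d{ds}\ip{L\eta}\eta=\ip{L\eta}{\mathcal R\eta}-\sum r_j\ip{L\zeta_j}\eta+\ip{L\eta}{\tilde f}.
\]
The operators $\partial_1$ and $\Lambda$ are skew, and their commutators with $L$ are bounded forms on $H$. So the first term is $O(\|\eta\|_H^2/s)$. We have $L(iU)=L\partial_1U=0$ and $\ip{LU_1}\eta=0$. Together with \eqref{q}, this gives $\ip{L\zeta_j}\eta=O(s^{-N-1}\Theta)$. Hence
\[
\big|\tfrac d{ds}\ip{L\eta}\eta\big|\lesssim s^{-2N-1}\Theta^2 .
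\]
Integrate from $S$ and use \eqref{end} and \eqref{coer}. We obtain $B^2\lesssim(N^{-1}+s_0^{-2})\Theta^2$.

For large $N$, \eqref{aeq} and \eqref{end} give $A\lesssim\Theta$. Therefore $\Theta\le\Phi+C(N^{-1/2}+s_0^{-1})\Theta$, and so $\Theta\le2\Phi$ when $N$ and $s_N$ are large. Finally $\|\eps\|_H\lesssim\|\eta\|_H+s^2\mathfrak a\lesssim s^{3-N}\Phi$.
\end{proof}

\subsection{The exact solution}
Given $f$, the map $\eps(S)\mapsto\Pi^-\eta(s_0)$ from $E^-$ to $E^-$ is affine. Its linear part is injective by Lemma \ref{lin}. So $\D\eps=f$ has a unique solution on $[s_0,S]$ with
\begin{equation}\label{bc}
\eps(S)\in E^-,\qquad \Pi^-\eta(s_0)=0 .
\end{equation}
The function $w=W+\eps$ solves \eqref{weq} if
\[
\D\eps=f(\eps):=i\big(F(W+\eps)-F(W)-F'(W)\eps\big)+O(s^{-\infty}),
\]
where the last term is the error of $W$. Fix a large $N\ge9$. Since $H$ is an algebra, $f(\eps)$ is at least quadratic in $\eps$ apart from this error. By Lemma \ref{lin}, if $s_0$ is large we have a contraction on the set $\{\|\eps(s)\|_H\le s^{3-N}\}$, uniformly in $S$. Let $\eps^S$ be the solution satisfying \eqref{bc}. As $E^-$ consists of Schwartz functions, $\eps^S(s)$ belongs to every $H^k$.

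We claim that for all $k$ and $N'$, uniformly in $S$,
\begin{equation}\label{all}
\|\eps^S(s)\|_{H^k}\le C_{k,N'}\,s^{-N'},\qquad s_0\le s\le S .
\end{equation}
Note that $\|f(\eps^S)\|_H\le Cs^{3-N}\|\eps^S\|_H+O(s^{-\infty})$. Apply Lemma \ref{lin} with any larger exponent, on an interval $[s_0',S]$ with $s_0'$ large. The first term is absorbed, and we get \eqref{all} for $k=\alpha/2$.

Next let $2k=(2j+1)\alpha$, and consider
\[
e_k=\ip{L(iL)^j\eps^S}{(iL)^j\eps^S}.
\]
This quantity is conserved by the flow of $-iL$. It is the form of a differential operator with principal part $(-\Delta)^k$, whose coefficients are constants plus Schwartz functions. Hence $\|\eps^S\|_{H^k}^2\lesssim e_k+C\|\eps^S\|_2^2$. We estimate the contribution of $\mathcal R$ by commutators as before, and use
\[
\|f(\eps^S)\|_{H^k}\lesssim\|\eps^S\|_\infty\|\eps^S\|_{H^k}+O(s^{-\infty}).
\]
This gives $|\frac d{ds}e_k|\le C_ks^{-1}|e_k|+O(s^{-\infty})$. Also $e_k(S)=O(S^{-\infty})$, because $E^-$ is finite dimensional. Gronwall's inequality proves \eqref{all}.

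By the Arzel\`a--Ascoli theorem, $\eps^S$ converges in $C^\infty_{loc}$ along a sequence $S\to\infty$. The limit $\eps$ satisfies \eqref{all} on $[s_0,\infty)$, and $W+\eps$ solves \eqref{weq}. Define $u$ by \eqref{change}, and translate time so that $t(s_0)=0$. Then $\rho=W-U+\eps$ is $O(1/s)$ in every $H^k$, and \eqref{param} gives the asymptotics of $\ell$ and $X$. Smoothness in time follows from the equation. Since the mass is conserved, $M(u)=M(U)$. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor}.} If $x$ stays in a bounded set, then $|x-Xe_1|/\ell\gtrsim s$ for large $s$, by \eqref{param} and $v\ne0$. The functions $W(s)$ are bounded in the Schwartz space, $\eps$ satisfies \eqref{all}, and $\ell^{-1}$ grows only like a power of $s$. So all spatial derivatives of $u$ are $O((T-t)^\infty)$ on the set. The equation is local, so the same holds for time derivatives. Both statements follow. \qed

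\section{Appendix}

We prove Lemma \ref{nd}. Put $V=Q^\sigma$ and $\|f\|_*^2=\ip{(\omega+1)f}f$.

\begin{proof}[Proof of Lemma \ref{nd} for $(\alpha,d)=(4,2)$]
\emph{Nonradial functions.} The function $\widehat Q$ is radial, nonincreasing and real analytic. So is $\widehat V$, which is a multiple of the fourfold convolution of $\widehat Q$. Hence both are positive and strictly decreasing.

Consider functions which are odd under the reflection $\xi\mapsto\xi^*$ across a line $e^\perp$. On them, convolution with $\widehat V$ has the kernel $\widehat V(\xi-\xi')-\widehat V(\xi-\xi'^*)$, which is positive on the half plane $\{\xi\cdot e>0\}$. The function $(\xi\cdot e)\widehat Q$ is positive there and corresponds to an element of $\ker L_+$. By the Perron--Frobenius theorem, $e\cdot\nabla Q$ spans the odd part of $\ker L_+$. Since $e$ is arbitrary, an element of $\ker L_+$ which is orthogonal to $\partial_1Q$ and $\partial_2Q$ is radial.

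\emph{Radial functions.} The nonnegative operator $V^{1/2}(\omega+1)^{-1}V^{1/2}$ on radial functions has the eigenvalue $1$, coming from $Q$. A radial element of $\ker L_+$ would give the further eigenvalue $1/5$. So it suffices to show that the trace
\[
\tau=\frac1{2\pi}\int_{\R^2}Q^4g(|y|)\,dy,\qquad g(r)=\int_0^\infty\frac{J_0(r\rho)^2\rho}{1+\rho^4}\,d\rho ,
\]
is less than $6/5$. Here $J_0$ is the Bessel function.

By minimality and the test function $f=e^{-|y|^2/4}$,
\[
\int Q^6\le\frac{\|f\|_*^3}{\|f\|_6^3}=\frac{(3\pi)^{3/2}}{(2\pi/3)^{1/2}}=\frac{9\pi}{\sqrt2}<20 .
\]
From $E(Q)=0$ we get $\int Q^2=\frac23\int Q^6$, and so $\int Q^4<20\sqrt{2/3}<16.33$. Write $g\le0.15+(g-0.15)_+$. By H\"older's inequality,
\begin{equation}\label{trace}
\tau\le\frac{0.15\cdot16.33}{2\pi}+\Big(\frac{20}{2\pi}\Big)^{\frac23}\Big(\int_0^\infty(g-0.15)_+^3\,r\,dr\Big)^{\frac13}.
\end{equation}
An integration by parts gives
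\[
g(r)=\int_0^\infty(J_0^2+J_1^2)(r\rho)\,\frac{2\rho^5}{(1+\rho^4)^2}\,d\rho .
\]
Since $(J_0^2+J_1^2)'(x)=-2J_1(x)^2/x$, the function $g$ is decreasing. Moreover $g(r)=-\im(I_0K_0)(re^{i\pi/4})$. The series for this product of modified Bessel functions reads
\[
g(r)=\im\sum_{k\ge0}\frac{(2k)!}{k!^4}\Big(\frac{ir^2}4\Big)^k\Big(\log\frac r2+\frac{i\pi}4+\gamma_E-2H_k+H_{2k}\Big),
\]
where $\gamma_E$ is Euler's constant and $H_k$ is the $k$-th harmonic number. For $r\le2.5$ the terms with $k\ge10$ contribute less than $10^{-5}$. Summing the others gives these upper bounds:
\[
\begin{array}{c|ccccccccc}
r&0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8\\\hline
g\le&.786&.771&.741&.703&.662&.618&.574&.532&.491
\end{array}
\]
\[
\begin{array}{c|cccccccc}
r&0.9&1&1.1&1.2&1.4&1.6&2&2.5\\\hline
g\le&.452&.416&.383&.352&.299&.256&.193&.146
\end{array}
\]
Denote the columns by $(r_j,g_j)$. By monotonicity, the integral in \eqref{trace} is at most
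\[
\sum_j\tfrac12(g_j-0.15)^3(r_{j+1}^2-r_j^2)<0.0503<0.37^3 .
\]
Thus $\tau<0.390+2.164\cdot0.37<1.191<6/5$.

\emph{The constant $c_*$.} Let $a=e^{i\pi/4}$. Then $Q=-\im(-\Delta+a^2)^{-1}Q^5$, that is,
\[
Q(r)=-\im\Big(K_0(ar)\int_0^rI_0(a\rho)Q^5\rho\,d\rho+I_0(ar)\int_r^\infty K_0(a\rho)Q^5\rho\,d\rho\Big).
\]
We have $2\pi\int_0^\infty I_0(a\rho)Q^5\rho\,d\rho=\bar c_*$. If $c_*=0$, then for $r\ge1$,
\[
e^{\kappa r}|Q(r)|\le C\int_r^\infty e^{\kappa\rho}|Q(\rho)|^5\rho\,d\rho\le o(1)\sup_{\rho\ge r}e^{\kappa\rho}|Q(\rho)|\qquad(r\to\infty).
\]
So $Q$ vanishes for large $r$. Uniqueness for the radial differential equation then gives $Q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nd} for large $\alpha$]
Now $d$ is fixed, $\alpha\to\infty$, and constants are independent of $\alpha$. Let $q=Q/\|Q\|_*$. Since $\widehat q\ge0$, we have $\|q\|_\infty=q(0)$. Also
\[
q(0)=\ip{(\omega+1)q}G\le\|G\|_*=G(0)^{1/2},\qquad G(0)\to\Gamma:=(2\pi)^{-d}|B(0,1)| .
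\]
Test functions with $\widehat f\in C_c^\infty(B(0,1))$ show that $\liminf\|q\|_p\ge\Gamma^{1/2}$. As $\|q\|_p\le q(0)^{1-2/p}$, it follows that $q(0)\to\Gamma^{1/2}$. Hence $\|q-G/\|G\|_*\|_*\to0$.

So $q$ converges in every $H^k$ to a multiple of the inverse Fourier transform of $\chi_{B(0,1)}$. The modulus of this limit has a strict nondegenerate maximum at $0$ and tends to zero at infinity. Therefore
\begin{equation}\label{peak}
1-C|y|^2\le\frac{Q(y)}{Q(0)},\qquad \frac{|Q(y)|}{Q(0)}\le1-c\min(|y|^2,1).
\end{equation}
The first bound gives $Q(0)^pp^{-d/2}\lesssim\int Q^p=\|Q\|_*^2\sim Q(0)^2$. Then the second gives
\begin{equation}\label{V}
V(y)\lesssim p^{d/2}e^{-c\sigma\min(|y|^2,1)}.
\end{equation}
If $f(0)=0$ and $\nabla f(0)=0$, then $|f(y)|\lesssim|y|^2\|f\|_*$. By \eqref{V}, $\int Vf^2\lesssim p^{-2}\|f\|_*^2$. So for large $\alpha$, $L_+$ is positive definite on a subspace of codimension $d+1$. It has a negative eigenvalue and annihilates $\partial_1Q,\dots,\partial_dQ$. Hence its kernel contains nothing else.

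We turn to $c_*$. Let $\zeta=\xi\pm\frac i2\kappa e_1$ with $\xi\in\R^d$. When $\frac12\le|\zeta\cdot\zeta|^{\alpha/2}\le2$, the argument of $(\zeta\cdot\zeta)^{\alpha/2}$ is at most $\pi/2+o(1)$ in absolute value. Thus $|1+(\zeta\cdot\zeta)^{\alpha/2}|\ge c$ for all $\xi$, and
\[
\|e^{\pm\kappa y_1/2}Q\|_2\lesssim\|e^{\pm\kappa y_1/2}VQ\|_2 .
\]
By \eqref{V}, the region $|y|\ge1$ on the right can be absorbed. So $\|e^{\pm\kappa y_1/2}Q\|_2\lesssim p^{d/2}Q(0)$, and with \eqref{peak},
\[
\int_{|y|\ge1}|Q|^{p-1}e^{\kappa|y_1|}\,dy\lesssim p^de^{-cp}Q(0)^{p-1}.
\]
On the other hand, \eqref{peak} shows that the integral of $Q^{p-1}$ over $|y|\le1$ is at least $cp^{-d/2}Q(0)^{p-1}$, and that $|Q|^{p-1}$ concentrates at the origin, where $Q>0$. Hence $c_*=(1+o(1))\int_{|y|\le1}Q^{p-1}\ne0$.
\end{proof}

\end{document}
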